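# Sharp $L^p$–$L^q$ bounds for operators with theta-kernels, and the boundary of the Foth–Neretin category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foth and Neretin realized the category of strictly positive Lagrangian relations by integral operators on tori whose kernels are theta functions. We determine the $L^p\to L^q$ norm of every such operator, for all $1\le p,q\le\infty$, up to constants depending only on the dimensions. We then determine how far their theorem extends to nonnegative relations. The theta-kernel is a measure if and only if the rational hull of the real part of the relation is isotropic, and an $L^2$-bounded operator has one of exactly three possible ranges of $L^p\to L^q$ boundedness. Finally, we compute the exact loss of derivatives on $L^p$ for every operator of the Weil representation in this model.

## 1. Introduction

### 1.1 Setting

Put $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$. The Zak transform
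$$Zf(x,\xi)=\sum_{k\in\mathbb Z^n}f(x+k)\,e(-k\cdot\xi)$$
maps $L^2(\mathbb R^n)$ unitarily onto the $L^2$ sections of a line bundle over $\mathbb T^{2n}$ (the Cartier model). It extends to tempered distributions. We identify a section with its restriction to the unit cube. All $L^p$ norms with $p\ne2$ are taken on tori.

A *Gaussian* on $\mathbb R^d$ is a distribution
$$u(t)=c\,\delta_L(t)\exp(\pi i\,t^T\tau t),\qquad c\ne0 .$$
Here $\delta_L$ is Lebesgue measure on a linear subspace $L$, and $\tau$ is a complex symmetric matrix with $\operatorname{Im}\tau\ge0$ on $L$. We call $u$ *regular* if $L=\mathbb R^d$ and $\operatorname{Im}\tau>0$.

Let $d=m+n$. Split the phase space as $\mathbb R^{2d}=W\oplus V$, with $W=\mathbb R^{2m}$ and $V=\mathbb R^{2n}$. Regard $u$ as the kernel of an operator $\mathcal S(\mathbb R^n)\to\mathcal S'(\mathbb R^m)$, and let $T=T_u$ be the conjugate of that operator by $Z$. By unitarity of $Z$, the kernel of $T$ is the theta series
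$$\Theta(w,v)=Zu(w,\bar v),\qquad\text{where }\overline{(y,\eta)}=(y,-\eta).$$
It is a smooth section when $u$ is regular, and a distribution in general.

Up to scalars, Gaussians correspond to nonnegative Lagrangian relations, and regular Gaussians to strictly positive ones. For regular $u$, the operators $T_u$ are those of [FN] after a rescaling of variables, with $\tau=-2\pi iS$.

### 1.2 Previous results

The main theorem of Foth and Neretin [FN] says that, for regular $u$, the $T_u$ are integral operators with theta-kernels and compose like the Lagrangian relations, up to an explicit scalar. See also [N, Ch. 8].

On $L^2(\mathbb R^n)$ the theory extends to nonnegative relations. In particular, a product of bounded Gaussian operators is again a Gaussian operator ([N, Ch. 1]; see also [H]). For recent work on this semigroup see [GRT, G2]. Conjugation by $Z$ transfers this to the Cartier model, but only in terms of distributional kernels.

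The following quantitative results are known.

* The $L^2$ norms of Gaussian operators are known explicitly; see for example [DK].
* Mapping properties have been studied on $L^p(\mathbb R^n)$ [L, G1] and on modulation spaces [FS, GRT]. These spaces differ from $L^p$ of the torus, and the answers involve no arithmetic.
* Sup-norm bounds for theta series [BGHM, CF, MW] give upper bounds for $\|T\|_{1\to\infty}$.
* A shear acts fibrewise as the Schrödinger propagator on the circle. At rational times its kernel is a finite sum of point masses, so it is bounded on every $L^p$ [T]. At irrational times its regularity depends on Diophantine properties [KR].

I know of no earlier determination of the $L^p\to L^q$ norms of general theta-kernel operators. Nor do I know an earlier criterion for a general nonnegative relation to act by an integral operator. Theorems 1–4 below are the new results.

### 1.3 Results

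Throughout, $1\le p,q\le\infty$ and
$$a=1/p,\qquad b=1/q,\qquad \nu(a,b)=\max\{0,\ a-\tfrac12,\ \tfrac12-b\}.$$
For a positive definite quadratic form $P$ on $\mathbb R^k$, put $\vartheta(P)=\sum_{\gamma\in\mathbb Z^k}e^{-\pi P(\gamma)}$.

To a regular Gaussian with $\tau=X+iY$ we attach the form
$$Q(x,\xi)=x^TYx+(\xi-Xx)^TY^{-1}(\xi-Xx)$$
on $\mathbb R^{2d}$. Let $Q_V,Q_W$ be its restrictions to $V,W$, and set
$$H=\vartheta(Q),\quad H_V=\vartheta(Q_V),\quad H_W=\vartheta(Q_W),$$
$$M=(\det Q_W)^{1/2},\qquad K=\frac{H}{H_VH_W},\qquad D=\frac MK .$$

**Theorem 1.** *For every regular Gaussian $u$ and all $p,q$,*
$$\|T_u\|_{p\to q}\asymp\frac{\|u\|_2}{M^{1/2}}\,\Phi(a,b),\qquad 
\Phi(a,b)=H_V^{\,a-1/2}\,H_W^{\,1/2-b}\,K^{(a-b)_+}\,D^{\,\nu(a,b)} .$$
*Moreover $K\ge1$ and $D\gtrsim1$. The implied constants depend only on $m$ and $n$.*

For integer $K$, the factor $K^{(a-b)_+}$ is the norm of the identity on a uniform $K$-point probability space. For integer $D$, the factor $D^{\nu}$ is the norm of the unitary Fourier transform on $\mathbb Z/D$ with probability measure [GR]. So every theta-kernel operator has the norms of a tensor product of a rank-one operator, an identity and a finite Fourier transform.

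Now let $u$ be any Gaussian. Let
$$\rho(x,\xi)f(t)=e(\xi\cdot t-\tfrac12x\cdot\xi)\,f(t-x),\qquad J(x,\xi)=(-\xi,x),\qquad \omega(z,z')=Jz\cdot z',$$
and put
$$I=I(u)=\{z\in\mathbb R^{2d}:\rho(z)u\in\mathbb Cu\},\qquad r=\dim I .$$
This is an isotropic subspace. Up to the reflection $v\mapsto\bar v$, it is the real part of the Lagrangian relation. It vanishes exactly when $u$ is regular. Let $R$ be the *rational hull* of $I$, that is, the smallest subspace defined over $\mathbb Q$ that contains $I$. We write $\mu(g)$ for the Weil operator of a symplectic matrix $g$, in either model.

**Theorem 2.** *For any Gaussian $u$, the following are equivalent.*

1. *The theta-kernel $\Theta$ is a measure.*
2. *$R$ is isotropic.*
3. *For some $g\in \mathrm{Sp}(2d,\mathbb Z)$, the Gaussian $\mu(g)u$ is a finite measure on $\mathbb R^d$, so that its theta series converges in total variation.*

*The kernel $\Theta$ is an integrable function if and only if $I=0$.*

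Let $\mathcal N=\pi|t|^2-\frac1{4\pi}\Delta-\frac n2$ be the number operator on $\mathbb R^n$; we use the same letter in every dimension. In the Cartier model it is a magnetic Laplacian. Thus $\Pi_N=e^{-\mathcal N/N^2}$ is a smooth cutoff to frequencies $\lesssim N$.

Decompose $z=z_1+z_0+z_2$ orthogonally, with $z_1\in I$, $z_2\in JI$ and $z_0\perp I+JI$. Put
$$h(N)=\#\{\gamma\in\mathbb Z^{2d}:\ |\gamma_1|\le N,\ |\gamma_0|\le1,\ |\gamma_2|\le1/N\}.$$
If $T$ is bounded on $L^2$, we define $\|T\|_{p\to q}$ by testing on bounded measurable sections.

**Theorem 3.** *Let $u$ be a Gaussian such that $T=T_u$ is bounded on $L^2$. For $N\ge1$ and all $p,q$,*
$$\|\Pi_NT\Pi_N\|_{p\to q}\asymp h(N)^{(a-b)_+}\Big(\frac{N^r}{h(N)}\Big)^{\nu(a,b)},\tag{1}$$
*with constants depending only on $u$. The operator $T$ itself is bounded from $L^p$ to $L^q$ exactly in the following ranges.*

| Case | Range |
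|---|---|
| $I=0$ | all $p,q$ |
| $I\neq0$ and $R$ isotropic | $q\le p$ |
| $R$ not isotropic | $q\le2\le p$ |

**Corollary.** *The $L^2$-bounded operators $T_u$ with isotropic $R$ are closed under composition. They form the largest category of bounded Gaussian operators that act in the Cartier model by integration against a measure. This category contains the Foth–Neretin operators, and it contains $\mu(g)$ if and only if $g\in\mathrm{Sp}(2n,\mathbb Q)$.*

For $g\in \mathrm{Sp}(2n,\mathbb R)$, define the loss of derivatives on $L^p$ by
$$\sigma_p(g)=\inf\{s>0:\ \mu(g)(1+\mathcal N)^{-s/2}\text{ is bounded on }L^p\}.$$
Also put
$$h_g(N)=\#\{\lambda\in\mathbb Z^{2n}:|\lambda|\le N,\ \operatorname{dist}(g\lambda,\mathbb Z^{2n})\le 1/N\},\qquad 
\delta(g)=2n-\liminf_{N\to\infty}\frac{\log h_g(N)}{\log N}.$$

**Theorem 4.** *For every $g$ and $p$ we have $\sigma_p(g)=\delta(g)\,\big|\frac12-\frac1p\big|$. Moreover:*

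1. *$\delta(g)=0$ if $g$ is rational, and $1\le\delta(g)\le 2n$ otherwise. The value $1$ is attained.*
2. *$\delta(g)=2n$ for almost every $g$.*
3. *Suppose $g$ has algebraic entries, and let $\Gamma\subset\mathbb R^{4n}$ be its graph. Then*
$$\delta(g)=2n-\max_U\big(2\dim(U\cap\Gamma)-\dim U\big),$$
*where $U$ runs over the rational subspaces of $\mathbb R^{4n}$, including $0$.*

## 2. Preliminaries

We use the following standard facts; see [F] and [N, Ch. 1].

We have $\mu(g)\rho(z)\mu(g)^{-1}=\rho(gz)$. The operators $\mu(g)$ preserve the class of Gaussians and the class of regular Gaussians. As $z\to\infty$, $\rho(z)\to0$ weakly on $L^2$. On sections, $\rho(z)$ is translation by $z$ followed by multiplication by a unimodular function.

An operator $A$ whose kernel is a Schwartz function satisfies
$$A=\int\operatorname{tr}(\rho(-z)A)\,\rho(z)\,dz,\qquad \|A\|_{HS}^2=\int|\operatorname{tr}(\rho(z)A)|^2dz.\tag{2}$$

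For regular $u$, Gaussian integration gives
$$\langle\rho(z)u,u\rangle=\|u\|_2^2\,e^{-\pi Q(z)/2},\qquad \mathcal Wu(z)=2^d\|u\|_2^2\,e^{-2\pi Q(z)},\tag{3}$$
where $\mathcal Wu(x,\xi)=\int u(x+t/2)\overline{u(x-t/2)}\,e(-t\cdot\xi)\,dt$. In particular, the form attached to $\mu(g)u$ is $Q\circ g^{-1}$. The matrix of $Q$ is symplectic, so $\det Q=1$ and the dual form is $Q^{-1}=Q\circ J$.

For a positive definite form $P$ on $\mathbb R^k$, put
$$G_P(z)=\sum_{\gamma\in\mathbb Z^k}e^{-\pi P(z+\gamma)},\qquad \widetilde G_P=G_P/\vartheta(P).$$
Parts (a) and (b) of the next lemma are standard; compare [B].

**Lemma 5.**

* (a) $\int_{\mathbb T^k}G_P=(\det P)^{-1/2}$, and $e^{-\pi P(z)}\le\widetilde G_P(z)\le1$.
* (b) $\vartheta(P)\le\vartheta(cP)\le c^{-k/2}\vartheta(P)$ for $0<c\le1$.
* (c) $\widetilde G_P\le2^k\,\widetilde G_{P/4}^{\,2}$.
* (d) $\vartheta(P)\asymp_k\#\{\gamma\in\mathbb Z^k:P(\gamma)\le1\}$.

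*Proof.* Poisson summation gives
$$G_P(z)=(\det P)^{-1/2}\sum_\gamma e^{-\pi P^{-1}(\gamma)}e(\gamma\cdot z).$$
This yields the integral and the upper bound in (a), and the upper bound in (b). The lower bound in (b) is trivial. For the lower bound in (a), pair $\gamma$ with $-\gamma$ in the definition of $G_P$ and use $\cosh\ge1$.

For (c), choose the representative $z$ that minimizes $P$ on its coset. Then
$$G_P(z)\le e^{-\pi P(z)/2}G_{P/2}(z)\le \widetilde G_{P/4}(z)^2\,\vartheta(P/2)$$
by (a). Now apply (b).

For the upper bound in (d), tile $\mathbb R^k$ by cubes of diameter $1$ in the metric $P$. By taking differences, each cube contains at most $\#\{\gamma:P(\gamma)\le1\}$ lattice points. Sum over the cubes. The lower bound is immediate. ∎

By (b), comparable forms have comparable values of $\vartheta$.

## 3. Kernel estimates

In §§3–4 the Gaussian $u$ is regular, and implied constants depend only on $m,n$. We normalize $\|u\|_2^2=M$.

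Let $A=TT^*$, with kernel $A(w,w')$. By (2) and (3),
$$A=M\int_We^{-\pi Q_W(z)/2}\rho(z)\,dz,\qquad \operatorname{tr}A=\operatorname{tr}A^2=M.\tag{4}$$
Consequently
$$|A(w,w')|\le M\,G_{Q_W/2}(w-w'),\qquad \int|A(w,w')|\,dw\le2^m.\tag{5}$$
Together with $\operatorname{tr}A^2\le\|A\|_{2\to2}\operatorname{tr}A$, this gives
$$1\le\|T\|_{2\to2}^2\le2^m.\tag{6}$$

The adjoint $T^*$ also comes from a regular Gaussian. Its form is obtained from $Q$ by exchanging $V$ and $W$ and reversing the signs of the momenta. Computing $\operatorname{tr}(T^*T)^2=\operatorname{tr}A^2$ by (2) shows that $\det Q_V=\det Q_W$. So passing to $T^*$ preserves $M,H,K,D$ and exchanges $H_V$ with $H_W$. Every estimate below therefore has a mirror version.

Put
$$\varphi_W(w)=\int|\Theta(w,v)|^2dv=A(w,w),\qquad \varphi_V(v)=\int|\Theta(w,v)|^2dw.$$

**Lemma 6.**

* (a) We have
$$\|\Theta\|_\infty\lesssim(MH)^{1/2},\qquad \|\Theta\|_1\asymp(M/H)^{1/2},\qquad \sup_w\int|\Theta(w,v)|\,dv\lesssim H_W(M/H)^{1/2}.$$
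* (b) There is a continuous function $\beta_W:\mathbb T^{2m}\to(0,1]$ with
$$\varphi_W\lesssim MH_W\,\beta_W^4,\qquad \int\beta_W\lesssim H_W^{-1},\qquad \|\beta_W^{-1}T\|_{2\to2}\lesssim1 .$$

*Proof.* Expand $|Zu(x,\xi)|^2$ as a sum over $k,l\in\mathbb Z^d$. Fix $j=k+l$ and apply Poisson summation in $k-l\in j+2\mathbb Z^d$. This gives the classical identity (compare [J])
$$|Zu(x,\xi)|^2=2^{-d}\sum_{j,j'\in\mathbb Z^d}(-1)^{j\cdot j'}\,\mathcal Wu(x+j/2,\ \xi+j'/2).$$
By (3), therefore,
$$|Zu(z)|^2\le M\,G_{Q/2}(2z).\tag{7}$$
Lemma 5(b),(c) now give
$$|Zu(z)|\lesssim(MH)^{1/2}\,\widetilde G_{Q/8}(2z)\le(M/H)^{1/2}\,G_{Q/8}(2z).\tag{8}$$

The map $J$ preserves $V$, $W$ and the integer lattice, and $Q^{-1}=Q\circ J$. So for $0<c\le1$, Poisson summation gives
$$\int_{\mathbb T^{2n}}G_{cQ}(w,v)\,dv=c^{-d}\sum_{\lambda\in\mathbb Z^{2m}}e^{-\pi Q_W(J\lambda)/c}\,e(\lambda\cdot w)\le c^{-d}H_W.\tag{9}$$
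Doubling and the reflection $v\mapsto\bar v$ preserve Haar measure on the torus. Hence (8), (9) and Lemma 5(a) give the upper bounds in (a). The lower bound follows from $M=\|\Theta\|_2^2\le\|\Theta\|_1\|\Theta\|_\infty$.

For (b), take $c=\frac12$ in (9). Unfolding the integral to $V$ shows that it equals $\alpha G_P(w)$, for some $\alpha>0$ and some positive definite form $P$ on $W$. By (9),
$$\alpha\int G_P=2^d,\qquad \alpha\,\vartheta(P)=2^d\vartheta(2Q_W)\asymp H_W.$$
Hence $\int\widetilde G_P\asymp H_W^{-1}$. By (7), $\varphi_W(w)\lesssim MH_W\widetilde G_P(2w)$.

Set $\beta_W(w)=\widetilde G_{P/16}(2w)$. Two applications of Lemma 5(c) give the first estimate in (b). Lemma 5(a),(b) give the second.

By Cauchy–Schwarz, $|A(w,w')|\le(\varphi_W(w)\varphi_W(w'))^{1/2}$. Take the geometric mean of this bound and (5), and use Lemma 5(c):
$$|A(w,w')|\lesssim\beta_W(w)\beta_W(w')\,MH_W\,\widetilde G_{Q_W/8}(w-w')\le\beta_W(w)\beta_W(w')\,M\,G_{Q_W/8}(w-w').$$
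Since $\int MG_{Q_W/8}=8^m$, Schur's test gives $\|\beta_W^{-1}TT^*\beta_W^{-1}\|_{2\to2}\lesssim1$. ∎

## 4. Proof of Theorem 1

In the sum defining $H$, pair $(\lambda,\lambda')$ with $(\lambda,-\lambda')$ and use $\cosh\ge1$. This gives $H\ge H_VH_W$, so $K\ge1$.

Let $c_0=(\frac12,\frac12)$. The unit square of pairs $(a,b)$ is the union of five convex polygons:

* the triangle $\Delta_1$ with vertices $(0,0),(1,0),c_0$;
* the triangle $\Delta_2$ with vertices $(0,0),(0,\frac12),c_0$;
* the images of $\Delta_1$ and $\Delta_2$ under the duality $(a,b)\mapsto(1-b,1-a)$;
* the square $\Delta_3=[0,\frac12]\times[\frac12,1]$.

On each polygon $\log\Phi$ is affine. By the Riesz–Thorin theorem, $\log\|T\|_{p\to q}$ is convex in $(a,b)$. The statement of the theorem is invariant under duality.

### Upper bounds

It suffices to check the seven vertices. The values of $\Phi$ at five of them are listed below; the other two follow by duality.

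| $(a,b)$ | $\Phi(a,b)$ |
|---|---|
| $c_0$ | $1$ |
| $(1,0)$ | $(MH)^{1/2}$ |
| $(0,0)$ | $H_W(M/H)^{1/2}$ |
| $(\frac12,1)$ | $H_W^{-1/2}$ |
| $(0,1)$ | $(H_VH_W)^{-1/2}$ |

The first three bounds are (6) and Lemma 6(a). For the fourth, Lemma 6(b) gives
$$\|TF\|_1\le\|\beta_W\|_2\,\|\beta_W^{-1}TF\|_2\lesssim H_W^{-1/2}\|F\|_2.$$

For the fifth, let $\beta_V$ be the mirror weight, so that $\|T\beta_V^{-1}\|_{2\to2}\lesssim1$. The three-lines theorem, applied to $s\mapsto\beta_W^{-s}T\beta_V^{s-1}$, gives $\|\beta_W^{-1/2}T\beta_V^{-1/2}\|_{2\to2}\lesssim1$. Hence
$$\|T\|_{\infty\to1}\lesssim\|\beta_W\|_1^{1/2}\|\beta_V\|_1^{1/2}\lesssim(H_VH_W)^{-1/2}.$$

Thus $\|T\|_{p\to q}\lesssim\Phi(a,b)$ everywhere. In particular,
$$1\le\|T\|_{2\to2}^2\le\|T\|_{1\to1}\|T\|_{\infty\to\infty}\lesssim D.$$

### Lower bounds

It suffices to prove the lower bound at one fixed interior point $z_*$ of each of $\Delta_1,\Delta_2,\Delta_3$. Indeed, $f=\log(\|T\|_{p\to q}/\Phi)$ is convex on $\Delta_i$ and at most some $C\ge0$. There is an absolute $\varepsilon>0$ such that, for each $z\in\Delta_i$, we can write $z_*=\varepsilon z+(1-\varepsilon)z'$ with $z'\in\Delta_i$. So $f(z_*)\ge-C$ implies $f(z)\ge-2C/\varepsilon$.

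Put
$$F_w=\overline{\Theta(w,\cdot)},\qquad \psi(w)=\|TF_w\|_2^2.$$
Then $TF_w=A(\cdot,w)$, so $\int\psi=M$ by (4). By (6) and Lemma 6(b), $\psi\lesssim\varphi_W\lesssim MH_W\beta_W^4$. Hence
$$\int\psi^s\lesssim(MH_W)^s/H_W\qquad(\tfrac14\le s\le3).$$
Hölder's inequality gives
$$\int\psi\le\Big(\int\psi^{2/3}\Big)^{3/4}\Big(\int\psi^2\Big)^{1/4},\qquad \int\psi\le\Big(\int\psi^{1/2}\Big)^{4/5}\Big(\int\psi^3\Big)^{1/5}.$$
It follows that
$$\int\psi^{2/3}\gtrsim M^{2/3}H_W^{-1/3},\qquad \int\psi^3\gtrsim M^3H_W^2,\qquad \sup\psi\gtrsim MH_W.\tag{10}$$

By (5), $\|TF_w\|_1\lesssim1$. Cauchy–Schwarz then gives
$$\|TF_w\|_3^3\gtrsim\psi(w)^2.\tag{11}$$
The upper bound already proved, and the mirror of Lemma 6(b), give
$$\|F_w\|_4^4\le\|T\|_{4/3\to\infty}^4\lesssim M^2H_W^2KH_V,\qquad \int\varphi_V^2\lesssim M^2H_V.\tag{12}$$

*The point $(\frac12,\frac13)\in\Delta_1$.* Choose $w$ with $\psi(w)\gtrsim MH_W$. We have $\|F_w\|_2^2=\varphi_W(w)\lesssim MH_W$. So (11) gives
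$$\|T\|_{2\to3}\gtrsim(MH_W)^{1/6}=\Phi(\tfrac12,\tfrac13).$$

*The point $(\frac14,\frac13)\in\Delta_2$.* Let $\ell=\lceil K\rceil$, so that $K\le \ell\le 2K$. Choose $w_1,\dots,w_\ell$ independently with probability density $\psi/M$, which is $\lesssim H_W$. Choose independent random signs $\varepsilon_j$, and put $F=\sum_j\varepsilon_jF_{w_j}$.

We have $\mathbb E|F_{w_1}(v)|^2\lesssim H_W\varphi_V(v)$. Expanding the fourth moment and using (12),
$$\mathbb E\|F\|_4^4\lesssim\ell\,\mathbb E\|F_{w_1}\|_4^4+\ell^2H_W^2\int\varphi_V^2\lesssim K^2M^2H_W^2H_V.$$
For complex numbers $c_j$,
$$\mathbb E\Big|\sum\varepsilon_jc_j\Big|^3\ge\Big(\sum|c_j|^2\Big)^{3/2}\ge\sum|c_j|^3.$$
So by (11) and (10),
$$\mathbb E\|TF\|_3^3\gtrsim\frac\ell M\int\psi^3\gtrsim KM^2H_W^2 .$$
Since $\mathbb E\|TF\|_3^3\le\|T\|_{4\to3}^3(\mathbb E\|F\|_4^4)^{3/4}$, we obtain
$$\|T\|_{4\to3}\gtrsim H_V^{-1/4}H_W^{1/6}D^{1/6}=\Phi(\tfrac14,\tfrac13).$$

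*The point $(\frac14,\frac34)\in\Delta_3$.* Let $(e_j)$ be an orthonormal basis of the $L^2$ sections over $\mathbb T^{2m}$. Let $\zeta_j$ be independent standard complex Gaussian variables. Put $F=\sum\zeta_jT^*e_j$; the series converges in mean square because $T^*$ is Hilbert–Schmidt.

The variables $F(v)$ and $TF(w)$ are centred complex Gaussians with variances $\varphi_V(v)$ and $\psi(w)$. By (12) and (10),
$$\mathbb E\|F\|_4^4\lesssim M^2H_V,\qquad \mathbb E\|TF\|_{4/3}^{4/3}\gtrsim M^{2/3}H_W^{-1/3}.$$
Hence $\|T\|_{4\to4/3}\gtrsim(H_VH_W)^{-1/4}=\Phi(\frac14,\frac34)$. This proves Theorem 1. ∎

## 5. The boundary

In this section $u$ is any Gaussian, and implied constants may depend on $u$.

### 5.1 Regularization

Mehler's formula in dimension $n$ reads
$$e^{-t\mathcal N}=\int m_t(z)\rho(z)\,dz,\qquad m_t(z)=\Big(\frac2{1+e^{-t}}\Big)^{n}s^ne^{-\pi s|z|^2},\quad s=\tfrac12\coth\tfrac t2.\tag{13}$$
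Thus $e^{-t\mathcal N}$ has norm at most $2^n$ on every $L^p$ and on measures.

Put $u_N=\Pi_Nu$. Then $u_N\to u$ in $\mathcal S'$, and $T_{u_N}=\Pi_NT_u\Pi_N$. Define
$$P_{N,N'}(z)=N^{-2}|z_1|^2+|z_0|^2+N'^2|z_2|^2 .$$
By Lemma 5(b),(d), $\vartheta(P_{N,N})\asymp h(N)$.

**Lemma 7.** *The set $I$ is an isotropic subspace, $\rho(z)u=u$ for $z\in I$, and $I=0$ exactly when $u$ is regular. For $N\ge1$ the Gaussian $u_N$ is regular, $\|u_N\|_2^2\asymp N^r$, and its form satisfies $Q_N\asymp P_{N,N}$.*

*Proof.* We use the Bargmann transform [F, Ch. 1 and 4]. By Gaussian integration over $L$, the transform of $u$ is a nonzero multiple of $\exp(\frac\pi2\zeta^TB\zeta)$ with $B$ symmetric. By Takagi's factorization, a unitary substitution makes $B$ diagonal with entries $b_j\ge0$. Since $u$ is tempered, its transform is $O((1+|\zeta|)^Ce^{\pi|\zeta|^2/2})$, so $b_j\le1$.

Up to phases, unitary substitutions are the operators $\mu(o)$ with $o$ orthogonal and symplectic. The transform of $e^{-\pi\kappa t^2}$ is
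$$2^{1/4}(1+\kappa)^{-1/2}\exp\Big(\frac\pi2\,\frac{1-\kappa}{1+\kappa}\,\zeta^2\Big).$$
Hence
$$u=c'\,\mu(o)\exp\Big(-\pi\sum_j\kappa_jt_j^2\Big),\qquad \kappa_j=\frac{1-b_j}{1+b_j}\in[0,1].$$
So $I$ is the image under $o$ of the span of the position axes with $\kappa_j=0$. This proves the first sentence of the lemma.

The operator $\Pi_N$ acts by the substitution $\zeta\mapsto e^{-1/N^2}\zeta$, which replaces $b_j$ by $e^{-2/N^2}b_j$. Thus $u_N$ has the same normal form, with a prefactor of modulus $\asymp1$ and parameters $\kappa_j(N)$. These satisfy $\kappa_j(N)\asymp N^{-2}$ if $\kappa_j=0$, and $\kappa_j(N)\asymp1$ otherwise. Finally,
$$Q_N(o(x,\xi))=\sum_j\big(\kappa_j(N)x_j^2+\kappa_j(N)^{-1}\xi_j^2\big),$$
and $o$ commutes with $J$. The remaining claims follow. ∎

**Lemma 8.** *If $R$ is isotropic, then $h(N)\gtrsim N^r$. Otherwise $h(N)=o(N^r)$.*

*Proof.* Suppose $R$ is isotropic. Then $R\perp JI$, so $\gamma_2=0$ for every $\gamma\in R$. Since $R$ is rational, every point of $I$ lies within a fixed distance $C$ of the lattice $R\cap\mathbb Z^{2d}$. A maximal $3C$-separated subset of the ball of radius $N$ in $I$ therefore yields $\gtrsim N^r$ distinct lattice points with $P_{N,N}(\gamma)\lesssim1$. Hence $\vartheta(P_{N,N})\gtrsim N^r$.

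Suppose $R$ is not isotropic, and put $s=\dim(R^\perp\cap JI)$. If $s=r$, then $I$ lies in the rational subspace $(JR)^\perp$. Then $R$ lies in it too, so $R$ is isotropic, a contradiction. Thus $s<r$.

For $1\le N'\le N$, Poisson summation gives
$$\vartheta(P_{N,N})\le\vartheta(P_{N,N'})=\Big(\frac N{N'}\Big)^r\sum_{\gamma\in\mathbb Z^{2d}}e^{-\pi(N^2|\gamma_1|^2+|\gamma_0|^2+N'^{-2}|\gamma_2|^2)}.$$
Fix $N'$ and let $N\to\infty$. By dominated convergence, only the terms with $\gamma\perp I$ survive in the sum. An integer vector orthogonal to $I$ is orthogonal to $R$.

On $R^\perp$, the map $\gamma\mapsto\gamma_0$ has kernel $R^\perp\cap JI$. So on $R^\perp$,
$$|\gamma_0|^2+N'^{-2}|\gamma_2|^2\gtrsim\operatorname{dist}(\gamma,R^\perp\cap JI)^2+N'^{-2}|\gamma|^2 .$$
The limiting sum is therefore $O(N'^s)$, and
$$\limsup_{N\to\infty} h(N)/N^r\lesssim N'^{\,s-r}.$$
Let $N'\to\infty$. ∎

### 5.2 Proof of Theorem 2

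*(1)⇔(2).* If $Zu$ is a measure, then $\sup_N\|Zu_N\|_1<\infty$ by (13). The converse holds by weak-* compactness, since $Zu_N\to Zu$ as distributions. By Lemma 6(a), with the normalization undone, and Lemma 7,
$$\|Zu_N\|_1\asymp\|u_N\|_2\,\vartheta(Q_N)^{-1/2}\asymp\big(N^r/h(N)\big)^{1/2}.$$
Now apply Lemma 8.

*(2)⇒(3).* A basis of the primitive isotropic lattice $R\cap\mathbb Z^{2d}$ extends to a symplectic basis of $\mathbb Z^{2d}$. So some $g\in\mathrm{Sp}(2d,\mathbb Z)$ maps $R$ into $\{(x,\xi):x=0\}$. Write
$$u'=\mu(g)u=c'\delta_{L'}\exp(\pi i\,t^T\tau't).$$
Suppose $x\in L'$ and $x^T(\operatorname{Im}\tau')x=0$. By semidefiniteness, $(\operatorname{Im}\tau')x\perp L'$. Hence $(x,(\operatorname{Re}\tau')x)\in I(u')=gI$, which forces $x=0$. So $\operatorname{Im}\tau'$ is positive definite on $L'$, and $u'$ is a finite measure.

*(3)⇒(2).* If $(x,\xi)\in gI$, then the finite nonzero measure $|\mu(g)u|$ is invariant under translation by $x$. So $x=0$. Thus $I$, and hence $R$, lies in the rational Lagrangian subspace $g^{-1}\{x=0\}$.

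*The last assertion.* If $I=0$, then $\Theta$ is smooth. Suppose $Zu\in L^1$ and $0\ne z\in I$. The section $Zu/|Zu|$, taken to be $0$ where $Zu=0$, is a nonzero element of $L^2$. It is fixed by $\rho(tz)$ for all real $t$. This contradicts $\rho(tz)\to0$ weakly. ∎

### 5.3 Proof of Theorem 3 and the Corollary

If $(w,0)\in I$, then $\rho(tw)T=T$ for all real $t$. Since $T$ is bounded and nonzero, weak decay forces $w=0$. Thus $I\cap W=0$, and likewise $I\cap V=0$. By Lemma 7,
$$Q_N(z)\gtrsim\operatorname{dist}(z,I)^2\gtrsim|z|^2\qquad(z\in V\cup W).$$
So the invariants of $u_N$ satisfy $H_V\asymp H_W\asymp1$ and $K\asymp H\asymp h(N)$.

Put $T_N=\Pi_NT\Pi_N$. Since $e^{-t\mathcal N}$ is a contraction on $L^2$,
$$0<\|T_1\|_{2\to2}\le\|T_N\|_{2\to2}\le\|T\|_{2\to2}.$$
Theorem 1 with $p=q=2$ now gives $M\asymp\|u_N\|_2^2\asymp N^r$. Theorem 1 for general $p,q$ then gives (1).

By (13), $\|T_N\|_{p\to q}\le2^d\|T\|_{p\to q}$. Also $T_N\to T$ strongly on $L^2$, so Fatou's lemma gives $\|T\|_{p\to q}\le\sup_N\|T_N\|_{p\to q}$. Hence $T$ is bounded exactly when the right side of (1) is bounded in $N$.

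If $r=0$, the kernel is smooth and $T$ is bounded for all $p,q$. Let $r>0$.

* If $a>b$, then $\nu\ge(a-b)/2$. Since $K,D\gtrsim1$, the right side of (1) is $\gtrsim(KD)^{(a-b)/2}\asymp N^{r(a-b)/2}$, which is unbounded.
* If $a\le b$, the right side is $(N^r/h(N))^\nu$. By Lemma 8, this is bounded exactly when $R$ is isotropic or $\nu=0$. The condition $\nu=0$ means $q\le2\le p$.

This proves Theorem 3.

For the Corollary, recall from §1.2 that a product of bounded Gaussian operators is Gaussian. By Theorem 3, $R$ is isotropic exactly when $T$ is bounded on $L^\infty$, and this property is preserved by products. Maximality is Theorem 2.

For $T=\mu(g)$, the space $I=\{(gv,\bar v):v\in V\}$ is Lagrangian. Its hull is therefore isotropic exactly when $I$ is rational, that is, when $g$ is rational. ∎

## 6. Proof of Theorem 4

Implied constants may now depend on $g$.

### The formula for $\sigma_p$

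The identity operator has $I=\{(v,\bar v)\}$. Apply Lemma 7 to it, and then apply $\mu(g)$ in the first variable. This shows that $\mu(g)\Pi_N^2$ comes from a regular Gaussian with
$$Q(w,\bar v)\asymp N^{-2}|v|^2+N^2|w-gv|^2 .$$
Hence $H\asymp h_g(N)$, $H_V\asymp H_W\asymp1$ and $M\asymp N^{2n}$. The $L^2$ operator norm is $1$. Theorem 1 gives
$$\|\mu(g)e^{-2\mathcal N/N^2}\|_{p\to p}\asymp\big(N^{2n}/h_g(N)\big)^{|1/2-1/p|}.\tag{14}$$

Put $\sigma=\delta(g)|\frac12-\frac1p|$, and let $s>s'>\sigma$. By (14) and (13), the norm of $\mu(g)e^{-t\mathcal N}$ on $L^p$ is $O(t^{-s'/2})$ for $t\le2$ and $O(1)$ for $t\ge2$. The formula
$$(1+\mathcal N)^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}e^{-t}e^{-t\mathcal N}dt\tag{15}$$
shows that $\mu(g)(1+\mathcal N)^{-s/2}$ is bounded on $L^p$. So $\sigma_p(g)\le\sigma$.

Conversely, differentiating (13) gives $\|\partial_t^jm_t\|_{L^1(\mathbb R^{2n})}\lesssim_j t^{-j}$. Hence
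$$\|(1+\mathcal N)^je^{-t\mathcal N}\|_{p\to p}\lesssim_j1+t^{-j}.$$
Given $s>0$, take an integer $j>s/2$ and apply (15) to $(1+\mathcal N)^{s/2-j}$. For $t\le2$ this yields
$$\|(1+\mathcal N)^{s/2}e^{-t\mathcal N}\|_{p\to p}\lesssim_s\int_0^\infty y^{j-s/2-1}e^{-y}\big(1+(t+y)^{-j}\big)\,dy\lesssim_s t^{-s/2}.$$
If $\mu(g)(1+\mathcal N)^{-s/2}$ is bounded on $L^p$, the left side of (14) is therefore $O(N^s)$. Hence $s\ge\sigma$, and $\sigma_p(g)=\sigma$.

### Part 1

We always have $1\le h_g(N)\lesssim N^{2n}$. If $g$ is rational, it maps a finite-index sublattice into $\mathbb Z^{2n}$, so $\delta(g)=0$.

Otherwise some entry $\alpha=g_{ij}$ is irrational. There are arbitrarily large integers $N$, and integers $l$ coprime to $N$, with $|\alpha-l/N|\le N^{-2}$. Fix all coordinates of $\lambda$ except $\lambda_j$. If $\lambda$ is counted by $h_g(N)$, then
$$\operatorname{dist}(\lambda_jl/N+\beta,\ \mathbb Z)\le2/N,$$
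where $\beta$ depends only on the fixed coordinates. This allows at most five residues of $\lambda_j$ modulo $N$. So $h_g(N)\lesssim N^{2n-1}$ for these $N$, and $\delta(g)\ge1$.

Consider the shear $(x,\xi)\mapsto(x,\xi+\alpha x_1e_1)$ with $\alpha$ irrational. The vectors with $x_1=0$ give $h_g(N)\gtrsim N^{2n-1}$, so $\delta(g)=1$.

### Part 2

Fix a compact set $\Omega\subset\mathrm{Sp}(2n,\mathbb R)$. For each unit vector $v$, the map $g\mapsto gv$ is a submersion, since the group is transitive on nonzero vectors. By compactness, the set of $g\in\Omega$ with $gv$ in a given ball of radius $\varepsilon$ has Haar measure $O_\Omega(\varepsilon^{2n})$, uniformly in $v$.

For an integer vector $\lambda\ne0$, the condition $\operatorname{dist}(g\lambda,\mathbb Z^{2n})\le1/N$ confines $g\lambda/|\lambda|$ to $O_\Omega(|\lambda|^{2n})$ balls of radius $1/(N|\lambda|)$. It therefore holds on a subset of $\Omega$ of measure $O_\Omega(N^{-2n})$.

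Summing over $|\lambda|\le N$ gives $\int_\Omega h_g(N)\,dg=O_\Omega(1)$. By Fatou's lemma along integer $N$, $\liminf h_g(N)<\infty$ for almost every $g$. For such $g$ we have $\delta(g)=2n$.

### Part 3

We use Schmidt's Strong Subspace Theorem [S, Ch. VI, §3]:

> Let $L_1,\dots,L_k$ be linearly independent linear forms on $\mathbb R^k$ with real algebraic coefficients, and let $c_1,\dots,c_k$ be reals with sum $0$. Let $\lambda_1(N)\le\dots\le\lambda_k(N)$ be the successive minima of $\{|L_i|\le N^{c_i},\ 1\le i\le k\}$ with respect to $\mathbb Z^k$. Suppose that for some $\varepsilon>0$ and $1\le j<k$, the inequality $\lambda_j(N)<N^{-\varepsilon}\lambda_{j+1}(N)$ holds on an unbounded set of $N$. Then, on an unbounded subset, the first $j$ minima are attained in one fixed rational subspace of dimension $j$.

Let
$$B_N=\{(w,v)\in\mathbb R^{4n}:\ |v|_\infty\le N,\ |w-gv|_\infty\le1/N\}.$$
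By Lemma 5(b),(d), $\#(B_N\cap\mathbb Z^{4n})\asymp h_g(N)$.

Put $\chi(U)=2\dim(U\cap\Gamma)-\dim U$, where $\Gamma=\{(gv,v)\}$. For a fixed rational subspace $U$, the body $B_N\cap U$ has size $\asymp N$ along $U\cap\Gamma$ and size $\asymp1/N$ in the complementary directions. Its volume in $U$ is thus $\asymp_U N^{\chi(U)}$. By Lemma 5(a), $\vartheta(P)\ge(\det P)^{-1/2}$ for every form $P$. Applying this and Lemma 5(d) to the lattice $U\cap\mathbb Z^{4n}$ gives $h_g(N)\gtrsim_U N^{\chi(U)}$. Hence
$$\liminf_{N\to\infty}\frac{\log h_g(N)}{\log N}\ge\max_U\chi(U).$$

For the reverse inequality, note that the successive minima of $B_N$ satisfy $N^{-1}\lesssim\lambda_i(N)\lesssim N$. Pass to a sequence $N\to\infty$ along which $\log\lambda_i(N)/\log N\to l_i$ for every $i$. The volume of $B_N$ is constant, so Minkowski's second theorem gives $\sum_i l_i=0$. Let $j<4n$ be the number of negative $l_i$. The standard estimate
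$$\#(B_N\cap\mathbb Z^{4n})\asymp\prod_i\max\{1,\lambda_i(N)^{-1}\}$$
shows that $\log h_g(N)/\log N\to-\sum_{i\le j}l_i$ along this sequence.

If $j=0$, the limit is $0=\chi(0)$. If $j>0$, then $l_j<0\le l_{j+1}$, and Schmidt's theorem applies. Along a subsequence, $\lambda_1,\dots,\lambda_j$ are the successive minima of $B_N\cap U$ for one fixed rational subspace $U$ of dimension $j$. Minkowski's second theorem in $U$ gives $\lambda_1\cdots\lambda_j\asymp_UN^{-\chi(U)}$, so the limit is $\chi(U)$.

In both cases the lower limit is at most $\max_U\chi(U)$. This completes the proof. ∎
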